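\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\der}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The $p$-adic limit at an arbitrary point]
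{The $p$-adic limit of $p^s$-hypergeometric solutions\\ of KZ equations at an arbitrary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KZ equations attached to the curves $y^2=(x-z_1)\cdots(x-z_{2g+1})$ have polynomial solutions modulo $p^s$, called $p^s$-hypergeometric. Varchenko showed that in one asymptotic zone they tend, as $s\to\infty$, to a $g$-dimensional space of $p$-adic solutions. Later work treated the points where the curve has good ordinary reduction.

We determine the limit at every point, for every odd $p$. Its dimension is $2g-f$, where $f$ is the $p$-rank of the stable reduction of the curve, and it consists of the solutions of sublogarithmic growth. Thus all solutions are limits exactly when $f=0$. Every asymptotic zone gives a $g$-dimensional space, and these spaces continue into one invariant subbundle, as Sperber and Varchenko expected.

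For the KZ equations of an arbitrary simple Lie algebra, with rational $p$-integral exponents, we determine the limit near every point whose coordinates are distinct modulo $p$. No Hasse--Witt condition is imposed.
\end{abstract}

\maketitle

\noindent{\small{\it Key words\/}: KZ equations, $p^s$-hypergeometric solutions, $p$-adic limit, asymptotic zones, $p$-rank, Frobenius slopes}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\noindent{\bf 1.1.}
Over $\C$ the KZ equations are solved by hypergeometric integrals \cite{SV1}. If one replaces the exponents of the integrand by positive integers congruent to them modulo $p^s$, and integration by extraction of suitable coefficients, one gets polynomial solutions modulo $p^s$, see \cite{SV2,V1,EV}. These are the {\it $p^s$-hypergeometric solutions}. This paper is about the question of which $p$-adic solutions are their limits as $s\to\infty$.

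The basic example is the system of rank $2g$ solved by periods of the curves
\begin{equation}\label{curve}
y^2=P(x),\qquad P(x)=(x-z_1)\cdots(x-z_n),\qquad n=2g+1.
\end{equation}
The main theorem of Varchenko's paper \cite[Sections 9.6, 10.4]{V1} produces, for $p>n$, a $g$-dimensional space of limits in one asymptotic zone. In \cite[Section A.12]{V1} Sperber and Varchenko suggest that every asymptotic zone produces such a space, and that these spaces continue analytically into one invariant subbundle, spanned by the bounded solutions. They prove this for $g=1$.

Varchenko and Zudilin \cite{VZ} constructed a limiting subbundle of rank $g$ on the domain where the $z_i$ are distinct modulo $p$ and the Hasse--Witt matrix is invertible. The relation of that domain to the asymptotic zone was left open in \cite[Section 6.7]{VZ}. On the same domain Varchenko and Vologodsky \cite{VV} identified the subbundle with a unit root crystal and showed that it is spanned by the integral power series solutions. A version of \cite{VZ} for cyclic covers is given in \cite{V2}, again under a Hasse--Witt condition.

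\medskip\noindent{\bf 1.2.}
We remove all conditions on the point, and allow every odd prime $p$. Let $z_1,\dots,z_n$ be distinct integers of $\C_p$. (The equations are homogeneous, so integrality is no restriction.) The point $z$ lies in a residue polydisc of the chart of some asymptotic zone. On that polydisc let $\cL$ be the space of limits of sequences $p^{-\nu_s}J_s$, where $J_s$ is $p^s$-hypergeometric and $s-\nu_s\to\infty$. The last condition ensures that the limit depends only on $J_s$ modulo $p^s$, see Definition \ref{def lim}. Our main result is the formula
\begin{equation}\label{main}
\dim\cL\,=\,2g-f,
\end{equation}
where $f$ is the $p$-rank of the stable reduction of the curve \eqref{curve}, see Theorem \ref{thm main}. Every dimension between $g$ and $2g$ occurs. Moreover, a solution belongs to $\cL$ if and only if its norm on the polydisc of radius $\rho$ is $o(1/\log\rho^{-1})$ as $\rho\to1$, see Theorem \ref{thm growth}.

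In every asymptotic zone $f=g$, and we write down a basis of $\cL$ in Theorem \ref{thm zone}. By Theorem \ref{thm glue}, the spaces $\cL$ at all points with $f=g$, of good or bad reduction, form one invariant subbundle, spanned by the bounded solutions. This confirms the expectations of \cite{V1} recalled above, for all $g$.

We then consider arbitrary KZ equations, with any number of integration variables, near a point whose coordinates are distinct modulo $p$. Theorem \ref{thm gen} identifies the limit with the space of periods of $p$-adic cycles of slope less than $1$. It also gives the asymptotics of the $p^s$-hypergeometric polynomials with error $O(p^s)$. For the curves \eqref{curve} these asymptotics determine the whole zeta function, see Corollary \ref{cor zeta}.

\medskip\noindent{\bf 1.3.}
Here is the simplest new case. Let $n=3$ and $p\equiv3\pmod 4$, and let $I_s(z)$ be the coefficient of $x^{p^s-1}$ in
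\[
P(x)^{(p^s-1)/2}\Big(\frac1{x-z_1},\frac1{x-z_2},\frac1{x-z_3}\Big).
\]
On the residue polydisc of the point $(1,-1,0)$ the two limits
\begin{equation}\label{ex}
\lim_{k\to\infty}\frac{I_{2k}(z)}{(-p)^k},\qquad \lim_{k\to\infty}\frac{I_{2k+1}(z)}{(-p)^k}
\end{equation}
exist and form a basis of solutions of the KZ equations. So a single sequence of polynomials gives both solutions.

\medskip\noindent{\bf 1.4.}
Several of the ideas that we use are known. For a single variety, Katz \cite{K2,K3} and Stienstra \cite{St} showed that expansion coefficients detect a range of Frobenius slopes, see also Beukers and Vlasenko \cite{BV}. Limits of the shape \eqref{ex} define the period map of Gross and Hopkins \cite{GH}. The construction of flat sections by iterating Frobenius is Dwork's \cite{Dw,K1}. The comparison of growth with slopes goes back to Dwork as well; for general results in one variable see \cite{CT,Oh}. The last step in the proof of Theorem \ref{thm growth} is a form of the Kodaira--Spencer argument in \cite{VV}.

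\medskip\noindent{\bf 1.5.}
Section \ref{sec def} defines the limit. Section \ref{sec coh} collects what we need about the cohomology of the curves. Section \ref{sec mod} expresses the $p^s$-hypergeometric solutions through Frobenius. Section \ref{sec conv} contains the proof of \eqref{main} and the description by growth. Section \ref{sec zone} treats the asymptotic zones and the subbundle. Section \ref{sec gen}, whose method is different, deals with arbitrary KZ equations.

\section{KZ equations and definition of the limit}\label{sec def}

Throughout, $p$ is an odd prime, $W$ is the ring of Witt vectors of $\Fb$, $K=W[1/p]$, and $|p|=1/p$. Until Section \ref{sec gen} we have $n=2g+1\geq3$.

\subsection{Solutions modulo $p^s$}
The system of \cite{V1} for a vector $I=(I_1,\dots,I_n)$ can be written as
\begin{equation}\label{KZ}
\frac{\der I_j}{\der z_i}=\frac12\,\frac{I_i-I_j}{z_i-z_j}\quad(i\neq j),\qquad I_1+\dots+I_n=0.
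\end{equation}
For $s\geq1$ and $l\in\Z$ let $I^l_s(z)\in\Z[z]^n$ be the coefficient of $x^{lp^s-1}$ in
\begin{equation}\label{master}
P(x)^{(p^s-1)/2}\Big(\frac1{x-z_1},\dots,\frac1{x-z_n}\Big).
\end{equation}
This vector satisfies \eqref{KZ} modulo $p^s$ by \cite{V1}, and vanishes unless $1\leq l\leq g$.

An element of a ring of functions $A$ is a {\it quasi-constant modulo} $p^s$ if all its first partial derivatives are divisible by $p^s$. These elements form a subring $A_{p^s}$.

\subsection{Asymptotic zones}
A {\it tree} $T$ is a maximal collection of subsets of $\{1,\dots,n\}$, each with at least two elements, any two of which are nested or disjoint. Its $n-1$ members are called {\it clusters}, and $\{1,\dots,n\}$ is the {\it root}. Each cluster $v$ is the disjoint union of its two {\it children} $v',v''$, which are clusters or singletons. We order them so that $\max v\in v''$. Put
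\[
z_v=z_{\max v},\qquad d_v=z_{v'}-z_{v''},\qquad u_v=d_v/d_w,
\]
where $w$ is the parent of $v$, and $u_v=d_v$ for the root. The $z_i$ are polynomials over $\Z$ in $z_n$ and $u=(u_v)$. For $i\in v$ the difference $z_i-z_v$ is a sum of some $d_c$ with $c\subset v$. Hence
\begin{equation}\label{diff}
z_i-z_j=d_v\,\pi_{ij}(u),\qquad \pi_{ij}\in\Z[u],\quad\pi_{ij}(0)=1,\qquad\text{for } i\in v',\ j\in v''.
\end{equation}
The {\it asymptotic zone} of $T$ is the neighborhood of $u=0$. The zone studied in \cite{V1} has the clusters $\{i,\dots,n\}$. We adjoin square roots and define the {\it chart}
\[
S_T=\Spec W\big[z_n,\ u_v^{1/2},\ 1/\pi_{ij}\big].
\]

\subsection{Residue polydiscs}
Let $b\in S_T(\Fb)$, and let $R=W[[t_1,\dots,t_n]]$ be the completed local ring at $b$. Choose the coordinates $t$ so that the functions $u_v^{1/2}$ vanishing at $b$ are among them. Let $\delta$ be the product of these functions, and $A=R[1/\delta]$. All differences $z_i-z_j$ are invertible in $A$, and the $\der/\der z_i$ and the $\der/\der t_i$ span the same $A$-module. We call the domain $|t_i|<1$ in $\C_p^n$ the {\it residue polydisc} of $b$. If the $z_i(b)$ are distinct, then $\delta=1$ and one can take $t=z-a$ for a lift $a$ of $z(b)$.

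\begin{lem}\label{lem cover}
Every point $z\in\C_p^n$ with distinct integral coordinates comes from a point of some residue polydisc. The $W[z]$-algebra $R$, together with this point, is determined by $z$ up to isomorphism.
\end{lem}

\begin{proof}
The subsets of $\{z_1,\dots,z_n\}$ cut out by $p$-adic discs are nested or disjoint. Let $T$ contain all those with at least two elements. Then $|u_v|\leq1$ and $|\pi_{ij}|=1$ at $z$, which proves the first claim.

Conversely, if these conditions hold for a tree $T$, then by \eqref{diff} the nonroot clusters with $|u_v|<1$ are exactly the proper subsets, with at least two elements, cut out by discs. So the set $T_0=\{v:|u_v|<1\}$ depends only on $z$. Near $b$, the difference $z_i-z_j$ is a unit times the product of the $u_v$ with $i,j\in v\in T_0$. Hence a coordinate $\tilde u_v$ of a second such tree is a unit times $u_v$ if $v\in T_0$, and is a unit otherwise. Units of $R$ are squares, so the two rings are isomorphic. Finally, two points of the polydisc over $z$ differ by sign changes of the $u_v^{1/2}$, $v\in T_0$, and these are automorphisms of $R$.
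\end{proof}

\subsection{The limit}
Define subgroups $\M_s\subset A^n$ by
\begin{equation}\label{Ms}
\M_0=A^n,\qquad \M_s=p\,\M_{s-1}+\sum_l A_{p^s}\,I^l_s .
\end{equation}
With $\Z[z]$ in place of $A$, the reduction of $\M_s$ modulo $p^s$ is the module $\M_{p^s}$ of \cite{V1}. Thus $\M_s$ consists of the lifts of $p^s$-hypergeometric solutions on our polydisc.

For $h=\sum_k h_kt^k$ and $0<\rho<1$ put $|h|_\rho=\sup_k|h_k|\,\rho^{k_1+\dots+k_n}$. The norm of a vector is the maximum of the norms of its coordinates. Let $\cO\subset K[[t]]$ be the ring of series for which all these norms are finite. The norms are multiplicative on $\cO[1/\delta]$.

\begin{defn}\label{def lim}
The {\it limit} $\cL_b$ is the set of vectors $I\in\cO[1/\delta]^n$ with the following property. There exist an integer $N$ and, for $s$ in an infinite set, integers $\nu_s$ and vectors $J_s\in\M_s\cap\delta^{-N}R^n$, such that
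\[
s-\nu_s\to\infty,\qquad |p^{-\nu_s}J_s-I|_\rho\to0\quad\text{for all }\rho<1.
\]
\end{defn}

Since $p\M_s\subset\M_{s+1}$, one may always let $s$ run through all large integers. It follows that $\cL_b$ is a vector space over $K$. The condition on $\nu_s$ cannot be dropped, because $p^{-s}\M_s$ contains all of $A^n$.

\section{Cohomology of the curves}\label{sec coh}

\subsection{The curve over a chart}
The line with the marked points $z_1,\dots,z_n,\infty$ extends to a stable curve $C\to S_T$ of genus zero \cite{Kn}. The fiber $C_b$ has a component with coordinate $(x-z_v)/d_v$ for the root $v$, and one for every other cluster $v$ with $u_v(b)=0$. Each cluster of the second kind gives a node with local equation
\[
\xi\xi'=u_v,\qquad \xi=(x-z_v)/d_w,\quad \xi'=d_v/(x-z_v),
\]
where $w$ is the parent of $v$. Let $X$ be the normalization of $C$ in the function field of \eqref{curve}. This is the admissible double cover of \cite{HM}.

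\begin{lem}
The family $X\to S_T$ is a semistable curve of genus $g$, smooth where all $u_v$ are nonzero.
\end{lem}

\begin{proof}
All $d_v$ are squares on $S_T$. So by \eqref{diff}, up to a square and a unit, $P$ equals $1$ near an unmarked smooth point of $C_b$, a local coordinate near a marked point, and $\xi^{|v|}$ near the node of $v$. Hence $X$ is smooth over the smooth points, and \'etale over the node if $|v|$ is even. If $|v|$ is odd, then over the node $X$ has the \'etale local equation $\eta\eta'=u_v^{1/2}$, where $\eta^2=\xi$ and $\eta'^2=\xi'$.
\end{proof}

The {\it $p$-rank} $f(b)$ is the dimension of the largest subspace of $H^1(X_b,\cO_{X_b})$ on which Frobenius is bijective. Frobenius is bijective on the part that comes from the dual graph. Therefore
\[
g-f(b)=\sum\nolimits_i(g_i-f_i),
\]
where $g_i$ and $f_i$ are the genera and $p$-ranks of the components of the normalization of $X_b$. For any $z$ as in Lemma \ref{lem cover}, the number $f(b)$ is the $p$-rank of the stable reduction of \eqref{curve}.

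\begin{lem}\label{lem ord}
If $u(b)=0$, then $f(b)=g$. The locus $f=g$ is open and dense in $S_T\otimes\Fb$.
\end{lem}

\begin{proof}
If $u(b)=0$, every component of $C_b$ has three special points. A double cover of a line with at most three branch points has rational components, so all $g_i$ vanish. The locus $f=g$ is where the determinant of Frobenius is nonzero, and $S_T\otimes\Fb$ is irreducible.
\end{proof}

\subsection{Frobenius}\label{sec facts}
Let $\sigma$ be the endomorphism of $R$ that acts on $W$ as Frobenius and sends $t_i$ to $t_i^p$. Let $\omega$ be the relative dualizing sheaf of $X_R$, and put
\[
H=\mathbb H^1(X_R,\cO_{X}\to\omega),\qquad \Fil=H^0(X_R,\omega),\qquad H_A=H\otimes_RA.
\]
We use the following standard facts.
\begin{enumerate}
\item[(H1)] The modules $\Fil$ and $H/\Fil=H^1(X_R,\cO_X)$ are free of rank $g$ and commute with base change. The cup product $\langle\,,\rangle$ is a perfect pairing on $H$, for which $\Fil$ is isotropic. The module $H_A$ is the de Rham cohomology of the smooth curve $X_A$, and carries the Gauss--Manin connection $\nabla$.
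\item[(H2)] The crystalline Frobenius is a $\sigma$-linear map $F:H\to H$ such that
\[
\nabla_{\der/\der t_i}F=p\,t_i^{p-1}F\,\nabla_{\der/\der t_i},\qquad
\langle F\gamma,F\gamma'\rangle=p\,\sigma\langle\gamma,\gamma'\rangle,\qquad F(\Fil)\subset pH.
\]
Modulo $p$ it induces the usual Frobenius on $H^1(X_R,\cO_X)$.
\end{enumerate}
For smooth curves see \cite{BO}. The curve $X_R$ is log smooth over $\Spec R$ with the log structure of $\delta=0$. So $H$ is the log crystalline cohomology of its reduction modulo $p$ by \cite[Theorem 6.4]{Kat}, and this is why $F$ preserves $H$. The identities can be checked where the curve is smooth. The same facts hold over the $p$-adic completion of a small affine open subset of $S_T$, for the Frobenius lift that raises $z_n$ and the $u_v^{1/2}$ to the $p$-th power.

By (H1) and (H2), the matrix of $F$ is invertible over $R[1/p]$. So $D=(H/tH)[1/p]$ is an isocrystal over $K$. Its slopes lie in $[0,1]$, and the pairing makes the part $D_\lambda$ of slope $\lambda$ dual to $D_{1-\lambda}$. Since $F$ kills $\Fil$ modulo $p$, we have $\dim D_0=f(b)$. Hence the sum $D_{<1}$ of the parts of slope less than $1$ satisfies
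\begin{equation}\label{slopes}
D_{<1}=D_0^{\perp},\qquad \dim D_{<1}=2g-f(b).
\end{equation}

\subsection{From cohomology to KZ equations}\label{sec iota}
Cover $X_A$ by the complement $U_0$ of $\infty$ and the complement $U_1$ of the points $x=z_j$. Their intersection has the coordinate ring $A[x,y^{\pm1}]$. A class in $H_A$ is given by a cocycle $(\eta_0,\eta_1,h)$, where $\eta_i$ is a form on $U_i$, $h\in A[x,y^{\pm1}]$, and $\eta_1-\eta_0=dh$. Every $h$ occurs in some cocycle, since $H_A\to H^1(X_A,\cO_X)$ is onto. Modulo $p^s$, a function $\varphi$ with $d\varphi=0$ gives a cocycle $(0,0,\varphi)$, and with a suitable sign convention
\begin{equation}\label{cup}
\langle(0,0,\varphi),(\eta_0,\eta_1,h)\rangle=\Res_\infty\varphi\,\eta_1 .
\end{equation}

The form $\omega_j=dx/((x-z_j)y)$ has a single pole, at $x=z_j$, with polar part $2\,dy/y^2$. It defines the class $[\omega_j]$ of the cocycle $(\omega_j-dh_j,\omega_j,h_j)$, where $h_j=-2y/(P'(z_j)(x-z_j))$. Taking the residue at $x=z_j$ gives
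\begin{equation}\label{KS}
\langle Q(x)\,dx/y,[\omega_j]\rangle=\pm4\,Q(z_j)/P'(z_j),\qquad \deg Q<g.
\end{equation}
Define
\[
\iota:H_A\to A^n,\qquad \iota(\gamma)=-\tfrac12\big(\langle\gamma,[\omega_1]\rangle,\dots,\langle\gamma,[\omega_n]\rangle\big).
\]

\begin{lem}\label{lem iota}
The classes $[\omega_j]$ span $H_A[1/p]$. The map $\iota$ carries $\nabla$ to the connection \eqref{KZ}. After inverting $p$ it is an isomorphism onto the module of vectors with zero sum of coordinates.
\end{lem}

\begin{proof}
We have $\sum_j\omega_j=-2\,d(1/y)$ and $\der\omega_j/\der z_i=\frac12(\omega_i-\omega_j)/(z_i-z_j)$ for $i\ne j$. This gives the claim on connections. The form $d(x^{k+1}/y)$ equals $(k+1-n/2)\,x^kdx/y$ plus a combination of the $\omega_j$ and of the $x^idx/y$ with $i<k$. So after inverting $p$ the $[\omega_j]$ span all classes $[x^kdx/y]$, and hence $H_A[1/p]$. This module has rank $n-1$, so $[\omega_1],\dots,[\omega_{n-1}]$ is a basis.
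\end{proof}

For small $p$ the map $\iota$ need not be an isomorphism before $p$ is inverted. This will not matter.

\subsection{Flat sections}
Let $\cS$ be the space of flat sections of $H\otimes_R\cO[1/\delta]$. It has dimension at most $2g$ over $K$, and $F$ acts on it. By Lemma \ref{lem iota}, $\iota(\cS)$ is the space of all solutions of \eqref{KZ} in $\cO[1/\delta]^n$. We compute norms in a basis of $H$. Then
\begin{equation}\label{Fnorm}
|FY|_\rho\leq|Y|_{\rho^p}.
\end{equation}

\begin{lem}\label{lem flat}
\begin{enumerate}
\item[(i)] We have $\cS\subset H\otimes\cO$, and the map $\cS\to D$, $Y\mapsto Y(0)$, is injective.
\item[(ii)] Let $\gamma\in H$ satisfy $F^r\gamma(0)=p^a\gamma(0)$, where $0\leq a<r$. Then $p^{-ak}F^{rk}\gamma$ converges in every norm $|\cdot|_\rho$, as $k\to\infty$, to a section $Y\in\cS$ with $Y(0)=\gamma(0)$ and $F^rY=p^aY$. If $a=0$, then $Y\in H$.
\end{enumerate}
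\end{lem}

\begin{proof}
(i) The matrix of $F$ is invertible over $K[[t]]$. So $F$ multiplies the order of a section along $t_i=0$ by $p$. This order takes finitely many values on $\cS\setminus\{0\}$, because $\dim\cS<\infty$. Hence it is always zero. The same argument then applies to the order of vanishing at $t=0$.

(ii) Put $Y_k=p^{-ak}F^{rk}\gamma$. The section $Y_1-Y_0$ vanishes at $t=0$, so \eqref{Fnorm} gives
\[
|Y_{k+1}-Y_k|_\rho\leq p^{ak}\,|Y_1-Y_0|_{\rho^{p^{rk}}}\leq p^{a(k+1)}\rho^{p^{rk}}\to0 .
\]
Thus the limit $Y$ exists. Choose $N$ with $\nabla_{\der/\der t_i}H\subset\delta^{-N}H$ for all $i$. By (H2), the derivatives of $F^{rk}\gamma$ lie in $p^{rk}H_A\cap\delta^{-N}H=p^{rk}\delta^{-N}H$. Since $a<r$, the limit is flat. The other claims are clear.
\end{proof}

Let $\cS_{<1}\subset\cS$ be the preimage of $D_{<1}$. By the Dieudonn\'e--Manin theorem, $D_{a/r}$ is spanned by vectors $\gamma$ with $F^r\gamma=p^a\gamma$. Hence $\cS_{<1}\cong D_{<1}$, and $\cS_{<1}$ is spanned by the sections in Lemma \ref{lem flat}(ii).

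\section{Modules and Frobenius}\label{sec mod}

\begin{thm}\label{thm mod}
For every $s\geq0$,
\[
\M_s=p^sA^n+\sum_{r=1}^sp^{s-r}\,\iota\big(F^r(H_A)\big).
\]
\end{thm}

Here $F^r(H_A)$ is the set of values of the semilinear map $F^r$, not its $A$-span. For the $A$-span over the ordinary locus, compare \cite[Theorem 1.4]{VV}.

\subsection{Residues}
Let $\tau=x^{-1/2}$ be the local parameter at $\infty$, and let $\Lambda=A((\tau))$. Quasi-constants in $\Lambda$ are taken with respect to all the variables $t,\tau$. For $\varphi\in\Lambda$ put
\[
\res\varphi=-\tfrac12\big(\Res_\infty\varphi\,\omega_1,\dots,\Res_\infty\varphi\,\omega_n\big).
\]
The map $\res$ kills $A[[\tau]]$ and all series even in $\tau$. If $\chi\in A((1/x))$, then $\res(y^{p^s}\chi)$ is the coefficient of $x^{-1}$ in the product of $\chi$ with \eqref{master}.

\begin{lem}\label{lem res}
We have $\M_s=p^sA^n+\res(\Lambda_{p^s})$.
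\end{lem}

\begin{proof}
If $c\in A_{p^r}$, then $p^{s-r}c\,(y/x^l)^{p^r}$ lies in $\Lambda_{p^s}$, and its residue is $p^{s-r}c\,I^l_r$. This gives one inclusion.

For the other we use induction on $s$. Let $\varphi\in\Lambda_{p^s}$. We may replace $\varphi$ by its odd part and write $\varphi=y^{p^s}\sum_k c_kx^{-k}$. The factor $y^{p^s}$ is an invertible quasi-constant. Hence $c_k\in A_{p^s}$ and $kc_k\in p^sA$ for all $k$. So the terms with $p^s\nmid k$ add up to $p\varphi'$ with $\varphi'\in\Lambda_{p^{s-1}}$, and
\[
\res\varphi=\sum\nolimits_l c_{lp^s}I^l_s+p\res\varphi'\in\M_s.\qedhere
\]
\end{proof}

\begin{lem}\label{lem cech}
Let $s\geq1$, and let $\gamma\in H_A$ be the class of $(\eta_0,\eta_1,h)$. There is $\varphi_\gamma\in\Lambda_{p^s}$ such that
\[
\varphi_\gamma\equiv h^{p^s}\pmod p,\qquad \iota(F^s\gamma)\equiv\res\varphi_\gamma\pmod{p^s}.
\]
\end{lem}

\begin{proof}
Choose lifts of Frobenius, compatible with $\sigma$, on the $p$-adic completions of $U_0$ and $U_1$. Let $\theta_0,\theta_1$ be their $s$-th iterates. A lift of Frobenius has the form $G\mapsto G^p+pG_1$. So its composition with a derivation into a torsion-free module is $p$ times another such derivation. It follows that all values of $\theta_0,\theta_1$ are quasi-constants modulo $p^s$, and that $\theta_i^*\eta_i\equiv0\pmod{p^s}$.

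On $U_0\cap U_1$ write $\eta_0=G\,dx$ and $\eps=\theta_1(x)-\theta_0(x)$. The function $\eps$ is divisible by $p$. By the \v Cech description of the crystalline Frobenius, $F^s\gamma$ is the class of $(\theta_0^*\eta_0,\theta_1^*\eta_1,\varphi)$, where
\[
\varphi=\theta_1(h)+\sum_{k\geq1}\theta_0\big(\der_x^{k-1}G\big)\,\frac{\eps^k}{k!}.
\]
We have $\varphi\equiv h^{p^s}\pmod p$. Every term is a quasi-constant modulo $p^s$, since $\der(\eps^k/k!)=\frac{\eps^{k-1}}{(k-1)!}\,\der\eps$. Modulo $p^s$ the cocycle equals $(0,0,\varphi)$. Take $\varphi_\gamma\in A[x,y^{\pm1}]$ congruent to $\varphi$ modulo $p^s$, and apply \eqref{cup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm mod}}
By the two lemmas, $\iota(F^r(H_A))\subset\M_r$. So the right-hand side lies in $\M_s$.

Conversely, let $s\geq1$ and $\varphi\in\Lambda_{p^s}$. Modulo $p$, the series $\varphi$ contains only monomials in $t,\tau$ whose exponents are all divisible by $p^s$. So it is a $p^s$-th power modulo $p$. Since $\Lambda=A[x,y^{\pm1}]+A[[\tau]]$, we can write
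\[
\varphi\equiv h^{p^s}+h_1^{p^s}\pmod p,\qquad h\in A[x,y^{\pm1}],\quad h_1\in A[[\tau]].
\]
Let $\gamma$ be the class of a cocycle $(\eta_0,\eta_1,h)$. Then $\varphi=\varphi_\gamma+h_1^{p^s}+p\varphi'$ with $\varphi'\in\Lambda_{p^{s-1}}$. Hence $\res\varphi\in\iota(F^s\gamma)+p\M_{s-1}$. Lemma \ref{lem res} and induction on $s$ finish the proof. \qed

\section{$p$-Adic convergence}\label{sec conv}

\subsection{Dimension of the limit}

\begin{thm}\label{thm main}
For every tree $T$ and every $b\in S_T(\Fb)$ we have $\cL_b=\iota(\cS_{<1})$. In particular, $\cL_b$ consists of solutions of \eqref{KZ}, and
\[
\dim_K\cL_b=2g-f(b).
\]
\end{thm}

\begin{proof}
Let $Y$ and $\gamma$ be as in Lemma \ref{lem flat}(ii). For $s=rk$ put $J_s=\iota(F^s\gamma)$ and $\nu_s=ak$. By Theorem \ref{thm mod}, $J_s\in\M_s$. The poles of $J_s$ have bounded order because $F^s\gamma\in H$, and $s-\nu_s\to\infty$. So $\iota(Y)\in\cL_b$. This proves that $\iota(\cS_{<1})\subset\cL_b$.

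Conversely, let $I=\lim p^{-\nu_s}J_s$ as in Definition \ref{def lim}. We use the following remark twice. Let $\Theta:A^n\to A$ be a linear differential operator with coefficients in $A$, such that $\Theta J_s\in p^sA$ for all $s$. Then $\Theta J_s\in p^s\delta^{-N'}R$ with $N'$ independent of $s$. Since $s-\nu_s\to\infty$, we get $\Theta I=0$.

By Theorem \ref{thm mod},
\[
J_s\equiv\iota(\gamma_s)\pmod{p^s},\qquad \gamma_s=\sum_{r=1}^sp^{s-r}F^r\gamma_{s,r},\qquad\gamma_{s,r}\in H_A.
\]
By (H2), $\gamma_s$ is flat modulo $p^s$. So $J_s$ satisfies \eqref{KZ} modulo $p^s$, and $I$ satisfies \eqref{KZ}. Thus $I=\iota(Y)$ with $Y\in\cS$.

Let $E\in H$ satisfy $FE=E$. Then
\[
\langle\gamma_s,E\rangle=\sum_rp^{s-r}\langle F^r\gamma_{s,r},F^rE\rangle
=p^s\sum_r\sigma^r\langle\gamma_{s,r},E\rangle\ \in\ p^sA .
\]
By Lemma \ref{lem iota} we can write $p^cE=\sum_je_j[\omega_j]$ with $c\geq0$ and $e_j\in A$. Then $\sum_je_j(J_s)_j\in p^sA$. Hence $\sum_je_jI_j=0$, that is, $\langle Y,E\rangle=0$. By Lemma \ref{lem flat}, $Y$ has no poles, and the vectors $E(0)$ span $D_0$. So $Y(0)\in D_0^\perp$. Both claims now follow from \eqref{slopes}.
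\end{proof}

\begin{cor}
The space $\cL_b$ contains a fundamental system of solutions of \eqref{KZ} if and only if $f(b)=0$. For all $p$ and $g$, each of the numbers $g,g+1,\dots,2g$ occurs as $\dim\cL_b$ at a point with distinct $z_i(b)$.
\end{cor}

\begin{proof}
By Glass and Pries \cite{GP}, for every $0\leq f\leq g$ there is a smooth hyperelliptic curve over $\Fb$ of genus $g$ and $p$-rank $f$. Move one branch point to $\infty$.
\end{proof}

\subsection{Growth}
The limit can be described without reference to Frobenius.

\begin{thm}\label{thm growth}
A solution $I\in\cO[1/\delta]^n$ of \eqref{KZ} belongs to $\cL_b$ if and only if
\begin{equation}\label{sublog}
|I|_\rho\,\log(1/\rho)\to0\qquad\text{as }\rho\to1 .
\end{equation}
If $f(b)=g$, this holds if and only if $|I|_\rho$ stays bounded as $\rho\to1$.
\end{thm}

\begin{proof}
The matrices of $\iota$ and $\iota^{-1}$ have entries in $A[1/p]$, whose norms stay bounded as $\rho\to1$. So we may work in $\cS$. Let $\cS'\subset\cS$ be the subspace defined by \eqref{sublog}. It is $F$-stable by \eqref{Fnorm}. If $F^rY=p^aY$, then $|Y|_\rho\leq p^a|Y|_{\rho^{p^r}}$, and so $|Y|_\rho=O((\log\rho^{-1})^{-a/r})$. Hence $\cS_{<1}\subset\cS'$. If $f(b)=g$, then $D_{<1}=D_0$, and $\cS_{<1}$ consists of bounded sections. It remains to prove that $\cS'=\cS_{<1}$.

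Suppose not. Then $\cS'$ has a nonzero part of slope $1$, and so contains $Y\neq0$ with $FY=pY$. We first show that $Y$ is bounded.

Take a basis of $H$ whose last $g$ vectors span $\Fil$. In it $Y=(Y_1,Y_2)$, and $F$ has the matrix
$\left(\begin{smallmatrix}F_{11}&pF_{12}\\F_{21}&pF_{22}\end{smallmatrix}\right)$,
with all $F_{ij}$ over $R$. By Lemma \ref{lem ord}, $\det F_{11}\not\equiv0\pmod p$. So $|F_{11}^{-1}|_\rho\leq\rho^{-N}$ for some $N$. The equation $FY=pY$ reads
\begin{equation}\label{blocks}
p^{-1}Y_1^\sigma=F_{11}^{-1}(Y_1-F_{12}Y_2^\sigma),\qquad Y_2=p^{-1}F_{21}Y_1^\sigma+F_{22}Y_2^\sigma .
\end{equation}
Put $\rho_k=\rho_0^{1/p^k}$ and $\eps_k=\rho_{k+1}^{-N}\geq1$, with $\rho_0$ so close to $1$ that $\prod_k\eps_k<p$. Let $\alpha_k=|Y_1|_{\rho_k}$ and $\beta_k=|Y_2|_{\rho_k}$. Taking the norm $|\cdot|_{\rho_{k+1}}$ in \eqref{blocks}, we get
\[
p\alpha_k\leq\eps_k\max(\alpha_{k+1},\beta_k),\qquad \beta_{k+1}\leq\max(p\alpha_k,\beta_k).
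\]
Assume that $p\alpha_k>\eps_k\beta_k$ for some $k$. Then $\beta_{k+1}\leq p\alpha_k\leq\eps_k\alpha_{k+1}$, so the same assumption holds for $k+1$. By induction, $\alpha_{j+1}\geq p\alpha_j/\eps_j$ for all $j\geq k$. Then $p^{-j}\alpha_j$ does not tend to zero, contrary to \eqref{sublog}. Therefore $p\alpha_k\leq\eps_k\beta_k$ for all $k$. This gives $\beta_{k+1}\leq\eps_k\beta_k$ and $\alpha_k\leq\beta_k$. So $Y$ is bounded.

Multiplying by a power of $p$, we may assume that $Y\in H\setminus pH$. The first equation in \eqref{blocks} gives $F_{11}Y_1^\sigma\equiv0$, hence $Y_1\equiv0\pmod p$. So in $H_A/pH_A$ we have $Y=Q(x)\,dx/y$ with $\deg Q<g$, and $\langle Y,dx/y\rangle\equiv0\pmod p$. Differentiate this congruence with respect to $z_j$. Since $Y$ is flat, we obtain $\langle Y,[\omega_j]\rangle\equiv0$. By \eqref{KS}, $Q(z_j)\equiv0$ for all $j$, and so $Q\equiv0$. Thus $Y\in H\cap pH_A=pH$, a contradiction.
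\end{proof}

\section{Asymptotic zones and the invariant subbundle}\label{sec zone}

\subsection{A basis in every zone}
Let $T$ be any tree, and let $u(b)=0$. Call a cluster or a singleton even or odd according to its size. Build the root from the $2g+1$ singletons by joining children. Joining two odd sets lowers the number of odd sets by two, and the other steps do not change it. So exactly $g$ of the $2g$ clusters have two odd children. For each of the other $g$ clusters choose one even child. Let $T^+$ be the set of the chosen children.

Let $v\in T^+$ have size $2l$ and parent $w$. Substitute $x=z_v+d_w\xi$, and put
\[
\Delta_v=\prod_{i\notin v}(z_v-z_i),\qquad
\alpha_i=\frac{z_i-z_v}{d_w}\quad(i\in v),\qquad \beta_i=\frac{d_w}{z_i-z_v}\quad(i\notin v).
\]
By \eqref{diff}, $\alpha_i$ and $\beta_i$ lie in $\Z[[u]]$. They vanish at $u=0$, except for the $\beta_i$ with $i\in w\setminus v$, which take a common value $\pm1$. We have
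\[
P=\Delta_v\,(d_w\xi)^{2l}\,G,\qquad G=\prod_{i\in v}(1-\alpha_i/\xi)\prod_{i\notin v}(1-\beta_i\xi),\qquad \frac1{x-z_j}=\frac{G_j}{d_w},
\]
where $G_j=\xi^{-1}(1-\alpha_j/\xi)^{-1}$ for $j\in v$, and $G_j=-\beta_j(1-\beta_j\xi)^{-1}$ for $j\notin v$. For $M\in\Z_p$ expand all factors by the binomial formula, and let $Q^v(M)\in\Z_p[[u]]^n$ be the coefficient of $\xi^{l-1}$ in $G^M\cdot(G_1,\dots,G_n)$. Fix a square root $\Delta_v^{1/2}\in A^\times$, and put
\[
Y^v=\Delta_v^{-1/2}\,d_w^{-l}\,Q^v(-1/2).
\]
Let $\tilde I^v_s\in\Z[z]^n$ be the coefficient of $(x-z_v)^{lp^s-1}$ in the expansion of \eqref{master} at $x=z_v$.

\begin{thm}\label{thm zone}
The vectors $\Delta_v^{-p^s/2}\tilde I^v_s$ lie in $\M_s$ and converge to $Y^v$ in every norm $|\cdot|_\rho$, $\rho<1$. The $g$ series $Y^v$, $v\in T^+$, form a basis of $\cL_b$.
\end{thm}

\begin{proof}
The vector $\Delta_v^{-p^s/2}\tilde I^v_s$ is the residue of $\big(y\,\Delta_v^{-1/2}(x-z_v)^{-l}\big)^{p^s}$. So it lies in $\M_s$ by Lemma \ref{lem res}. The substitution above shows that it equals
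\[
\Delta_v^{-1/2}\,d_w^{-l}\,Q^v\big((p^s-1)/2\big).
\]
Every Taylor coefficient of $Q^v(M)$ is a polynomial in $M$ that maps $\Z_p$ to $\Z_p$. This gives the convergence, and so $Y^v\in\cL_b$.

For $j\in v$, the $j$-th coordinate of $Q^v(-1/2)$ at $u=0$ is $\pm\binom{-|w\setminus v|/2}{l}\neq0$. By \eqref{diff}, $Y^v$ is therefore the monomial $\prod_{c\supset w}u_c^{-|c|/2}$ times a vector of power series with nonzero constant term. The product here is over all clusters containing $w$, including $w$ itself. Different $v\in T^+$ have different parents, and hence different monomials. So the $Y^v$ are linearly independent. Finally, $\dim\cL_b=g$ by Theorem \ref{thm main} and Lemma \ref{lem ord}.
\end{proof}

For the tree of \cite{V1}, the $Y^v$ are the solutions of \cite[Section 9.5]{V1} up to constant factors, and the substitution above is the one used there. Theorem \ref{thm zone} shows in addition that the module has no other limits in that zone.

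\subsection{Subbundle}
Let $\fD_T$ be the set of points $z$ with distinct coordinates that come from the residue polydiscs of $S_T$ with $f(b)=g$. By Lemma \ref{lem ord}, these $b$ form a nonempty open subset of a smooth irreducible variety. So $\fD_T$ is a connected rigid analytic domain. It contains the asymptotic zone of $T$, with the diagonals removed. It also contains the domain $\fD^\circ$ of \cite{VZ,VV}, where the curve has good ordinary reduction and the $z_i$ are distinct modulo $p$. Thus $\fD=\bigcup_T\fD_T$ is connected. It consists of all integral points with distinct coordinates at which the stable reduction has $p$-rank $g$.

For $z\in\fD$ let $\mathcal U_z\subset\C_p^n$ be spanned by the values at $z$ of the elements of $\cL_b$. By Lemma \ref{lem cover}, this space depends only on $z$.

\begin{thm}\label{thm glue}
The spaces $\mathcal U_z$ form an analytic subbundle of rank $g$ over $\fD$, invariant under the KZ connection. On each residue polydisc it is spanned by the bounded solutions. In particular, the spaces of Theorem \ref{thm zone} for different trees are analytic continuations of one another.
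\end{thm}

\begin{proof}
By Theorem \ref{thm growth}, only the rank and the analyticity on each $\fD_T$ need proof. Let $R'$ be the $p$-adic completion of a small affine open subset of $S_T$ on which $f=g$. Let $H'$, $F'$, $\sigma'$ be the cohomology, its Frobenius, and the Frobenius lift over $R'$, as in Section \ref{sec facts}. Write $F'$ in blocks as above. Now $F'_{11}$ is invertible, and the map
\[
\eta\mapsto(F'_{21}+pF'_{22}\eta^{\sigma'})(F'_{11}+pF'_{12}\eta^{\sigma'})^{-1}
\]
is a contraction on $g\times g$ matrices over $R'$. The graph of its fixed point is the unit root submodule $U'$ of Dwork and Katz \cite{K1}. It is complementary to $\Fil$, and $F'(U')$ spans $U'$. Since $F'(\Fil)\subset pH'$, the span of $F'^s(H')$ equals $U'$ modulo $p^s$.

Let $b$ be a point of our open set. Let $U\subset H$ be the $R$-span of the flat sections $E\in H$ with $FE=E$. Since $f(b)=g$, Lemma \ref{lem flat} shows that $H=U\oplus\Fil$ and that these $E$ span $\cS_{<1}$. Again the span of $F^s(H)$ equals $U$ modulo $p^s$.

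Over $A/p^sA$, the spans of the images of $F^s$ and $F'^s$ coincide. Indeed, both are the image of the $s$-th iterate of Frobenius viewed as a morphism of crystals, which does not depend on a lift. Hence the direct summands $U'\otimes R$ and $U$ of $H$ agree over $A/p^sA$ for all $s$, and so they are equal. By Theorem \ref{thm main} and Lemma \ref{lem iota}, away from the diagonals $\iota(U')$ is an analytic subbundle of rank $g$ with fibers $\mathcal U_z$. These fibers depend only on $z$. So the subbundles glue, and they descend along the finite \'etale cover given by the square roots $u_v^{1/2}$.
\end{proof}

Over $\fD^\circ$ this is the subbundle of \cite{VZ,VV}, since by \cite[Theorem 1.7]{VV} that subbundle is also spanned by the bounded solutions.

\section{Arbitrary KZ equations}\label{sec gen}

\subsection{Hypergeometric data}
Consider the KZ equations of a simple Lie algebra on a space of singular vectors in a tensor product of highest weight modules. Assume that the highest weights and the parameter $\kappa$ are rational. We need only the following output of \cite{SV1}. There are variables $x=(x_1,\dots,x_m)$, functions $\ell_1,\dots,\ell_d$ of the form $x_j-z_k$ or $x_j-x_k$, a master function $\Phi=\prod_i\ell_i^{-\mu_i}$ with $\mu_i\in\Q$, and a vector weight function $\mathsf w(x,z)$. After scaling, $\ell_1\cdots\ell_d\,\mathsf w$ is a vector of polynomials over $\Z$. After the usual gauge transformation by powers of the $z_i-z_j$, the vector $\Phi\mathsf w$ satisfies the KZ equations and the singular vector equations up to terms $\sum_j\der_{x_j}(\Phi h_j)$. Here the $h_j$ are rational over $\Q$, and regular where all $\ell_i$ and $z_i-z_k$ are nonzero.

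Assume that $\mu_i\in\Z_p$ for all $i$. Let $M_{i,s}$ be the least positive integer congruent to $-\mu_i$ modulo $p^s$, and let $\Phi_s=\prod_i\ell_i^{M_{i,s}}$. For $l\in\Z^m$ let $I^l_s(z)$ be the coefficient of $x^{lp^s-1}=\prod_jx_j^{l_jp^s-1}$ in the polynomial $\Phi_s\mathsf w$. These are the $p^s$-hypergeometric solutions of \cite{SV2,EV}.

Fix a point of $\Fb^{\,n}$ with distinct coordinates, and let $a$ be its Teichm\"uller lift. Put $t=z-a$, $A=R=W[[t]]$, and $\delta=1$. Define $\M_s$ and the limit $\cL_a$ by \eqref{Ms} and Definition \ref{def lim}, for vectors of the size of $\mathsf w$. Choose $q=p^e$ such that $a_i^q=a_i$ and $(q-1)\mu_i\in\Z$ for all $i$. For large $s$, the numbers $(M_{i,s}+\mu_i)/p^s$ lie in $[0,1]\cap\frac1{q-1}\Z$ and have period $e$. So there is $s_0\geq1$ such that
\begin{equation}\label{period}
M_{i,s+e}=qM_{i,s}+(q-1)\mu_i\qquad\text{for }s\geq s_0 .
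\end{equation}

\subsection{The Dwork operator}
In this subsection and the next one, $z=a$. Let $L=\prod_i\ell_i$ and $B=W(\F_q)[x,1/L]$. Let $\hat B$ be the $p$-adic completion of $B$, and let $|\cdot|$ be the $p$-adic norm on $\hat B[1/p]$. We expand elements of $\hat B$ in the $p$-adic completion of the ring of iterated Laurent series $W((x_m^{-1}))\cdots((x_1^{-1}))$. This preserves the norm.

Every $h\in\hat B$ is uniquely a sum $\sum_kx^kh_k(x^q)$ over $0\leq k_j<q$, with $h_k\in\hat B$. Put $\psi_0h=h_{(q-1,\dots,q-1)}$. The coefficient of $x^{l-1}$ in $\psi_0h$ is the coefficient of $x^{lq-1}$ in $h$. Define
\[
\psi h=\psi_0(\Gamma h),\qquad \Gamma=\prod_i\ell_i^{(q-1)\mu_i}\Big(\frac{\ell_i(x)^q}{\ell_i(x^q)}\Big)^{-\mu_i}\in\hat B .
\]
The function $\Gamma$ is a branch of $\Phi(x)/\Phi(x^q)$. We have $\psi^kh=\psi_0^k(\Gamma_kh)$, where
\begin{equation}\label{Gamma}
\Gamma_k=\Gamma(x)\Gamma(x^q)\cdots\Gamma(x^{q^{k-1}}),\qquad
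\frac{\der_{x_j}\Gamma_k}{\Gamma_k}\equiv\frac{\der_{x_j}\Phi}{\Phi}\pmod{q^k}.
\end{equation}

Let $B_N\subset B$ consist of the fractions $Q/L^N$ with $\deg Q\leq N(d+1)$. These modules have finite rank, are saturated, exhaust $B$, and satisfy $B_NB_{N'}\subset B_{N+N'}$. Choose a basis of $B$ adapted to them. For $0<\eps\leq1$ give a basis vector in $B_N\setminus B_{N-1}$ the norm $p^{\eps N}$. Let $B^\eps\subset\hat B[1/p]$ be the completion of $B[1/p]$ in the resulting maximum norm $\|\cdot\|_\eps$. The union $B^\dagger$ of the $B^\eps$ is the Monsky--Washnitzer algebra. Sums of elements $\Phi^{-1}\der_{x_j}(\Phi h)$ with $h\in B^\dagger$ are called {\it exact}.

The next lemma is a form of the nuclearity of Dwork operators \cite{Mo}. We include a proof because we need the estimate.

\begin{lem}\label{lem riesz}
There is a finite-dimensional $\psi$-stable subspace $\Omega\subset B^1$, on which all eigenvalues $\alpha$ of $\psi$ satisfy $|\alpha|>|q|$, and a projection $\pr:B^\dagger\to\Omega$ with the following properties. It commutes with $\psi$, is bounded on each $B^\eps$, kills the exact elements, and satisfies
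\begin{equation}\label{decay}
|\psi^k(h-\pr h)|\leq C_\eps\,|q|^k\,\|h\|_\eps\qquad(h\in B^\eps,\ k\geq0).
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $c$ that is at least the sum of the real absolute values of the $\mu_i$. For $h=Q/L^{qN}\in B_{qN}$ we have
\[
\Gamma h=\frac{Q\prod_i\ell_i^{(q-1)\mu_i+qc}}{L(x^q)^{N+c}}\ \prod_i\Big(\frac{\ell_i(x)^q}{\ell_i(x^q)}\Big)^{-\mu_i-N-c}.
\]
Write $\ell_i(x)^q=\ell_i(x^q)+pr_i(x)$ with $\deg r_i\leq q$, and expand. The result is $\sum_{j\geq0}p^jQ_j/L(x^q)^{N+c+j}$, where the $Q_j$ are integral polynomials of degree at most $q(N+c+j)(d+1)$. Hence
\[
\psi(B_{qN})\subset\sum\nolimits_{j\geq0}p^jB_{N+c+j}.
\]
So for $h\in B_N$ and $\eps\leq1$ we have $\|\psi h\|_\eps\leq p^{\eps(N/q+1+c)}$. It follows that $\psi$ is completely continuous on $B^1$, and is bounded from $B^{\eps/q}$ to $B^\eps$.

By Serre's Riesz theory \cite{Se}, $B^1$ is the direct sum of three closed $\psi$-stable subspaces. The first, $\Omega$, is finite-dimensional with $|\alpha|>|q|$. The second is finite-dimensional with $|\alpha|=|q|$. On the third, $(\psi/q)^k\to0$ in the operator norm. On the second subspace the powers of $\psi/q$ are bounded, because its characteristic polynomial is integral. This defines $\pr$ on $B^1$ and gives \eqref{decay} there. On $B^\eps$ put $\pr=\psi^{-i}\pr\psi^i$, where $q^i\eps\geq1$. Then \eqref{decay} follows for all $\eps$.

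By \eqref{decay}, $\pr h=0$ if and only if $|\psi^kh|=O(|q|^k)$. For $h\in\hat B$, formula \eqref{Gamma} gives $\Gamma_k\Phi^{-1}\der_{x_j}(\Phi h)\equiv\der_{x_j}(\Gamma_kh)\pmod{q^k}$. The operator $\psi_0^k$ maps derivatives into $q^k\hat B$. So $\pr$ kills the exact elements.
\end{proof}

The quotient of $B^\dagger$ by the exact elements is the top Monsky--Washnitzer cohomology, twisted by $\Phi$, of the complement of the hyperplanes $\ell_i=0$ over $\F_q$. It is finite-dimensional, and $\psi$ acts on it. For $|\alpha|>|q|$ the operator $\psi-\alpha$ is invertible on $\ker\pr$, by a geometric series. Hence $\Omega$ is the part of this cohomology on which $|\alpha|>|q|$. We think of linear functionals on $\Omega$ as {\it $p$-adic cycles of slope less than $1$}.

\subsection{Coefficients as cycles}
For $h\in\hat B[1/p]$ let $\lambda^l_s(h)$ be the coefficient of $x^{lp^s-1}$ in $\Phi_s(x,a)\,h$.

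\begin{lem}\label{lem cycles}
There are functionals $\gamma^l_s\in\Omega^*$, for $s\geq s_0$ and $l\in\Z^m$, such that $\gamma^l_{s+e}=\gamma^l_s\circ\psi$ and
\begin{equation}\label{approx}
|\lambda^l_s(h)-\gamma^l_s(\pr h)|\leq C'_\eps\,p^{-s}\|h\|_\eps\qquad(h\in B^\eps),
\end{equation}
with $C'_\eps$ independent of $s$ and $l$. These functionals span $\Omega^*$.
\end{lem}

\begin{proof}
By \eqref{period},
\[
\Phi_s(x^q)\,\Gamma=\Phi_{s+e}\prod_i\big(\ell_i(x^q)/\ell_i(x)^q\big)^{M_{i,s}+\mu_i}\equiv\Phi_{s+e}\pmod{p^s}.
\]
So $\lambda^l_{s+e}\equiv\lambda^l_s\psi\pmod{p^s}$ on $\hat B$. Fix $l$ and $s_0\leq j<s_0+e$, and put $\epsilon_i=\lambda^l_{j+e(i+1)}-\lambda^l_{j+ei}\psi$. Then $|\epsilon_i(h)|\leq|q|^i|h|$, and
\[
\lambda^l_{j+ek}=\lambda^l_j\psi^k+\sum_{i=0}^{k-1}\epsilon_i\,\psi^{k-1-i}.
\]
By \eqref{decay}, the value of this functional on $h-\pr h$ is $O(|q|^k\|h\|_\eps)$. On $\Omega$ we have $q^i\psi^{-i}\to0$. So we may define
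\[
\gamma^l_{j+ek}=\lambda^l_j\psi^k+\sum_{i=0}^{\infty}\epsilon_i\,\psi^{k-1-i}\ \in\ \Omega^*.
\]
The terms with $i\geq k$ are $O(|q|^k)$. This proves \eqref{approx}.

Suppose that $h\in\Omega$ is killed by all $\gamma^l_s$. By \eqref{approx}, we may scale $h$ so that $h\in\hat B$ and $p^s$ divides $\lambda^l_s(h)$ for all $s\geq1$ and all $l$. Let $\chi$ be an integral iterated Laurent series with $\der_{x_j}\chi\equiv\chi\,\der_{x_j}\Phi/\Phi\pmod{p^s}$ for all $j$. We claim that $p^s$ divides the coefficient of $x^{-1}$ in $\chi h$. Indeed, $\chi/\Phi_s$ is a quasi-constant modulo $p^s$. As in Lemma \ref{lem res}, we get $\chi=\Phi_s\sum_lc_lx^{-lp^s}+p\chi'$, where $\chi'$ satisfies the same condition modulo $p^{s-1}$. The claim follows by induction on $s$.

By \eqref{Gamma}, the claim applies to $\chi=x^{-lq^k}\Gamma_k$ with $s=ek$. So all coefficients of $\psi^kh$ are divisible by $q^k$. As $h\in\Omega$, this forces $h=0$.
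\end{proof}

\subsection{The limit}
Expand the integrand in $t=z-a$:
\[
\prod_i\Big(\frac{\ell_i(x,z)}{\ell_i(x,a)}\Big)^{-\mu_i}\mathsf w(x,z)=\sum_kh_k\,t^k .
\]
The coordinates of $h_k$ lie in $B_{k_1+\dots+k_n+N}$ for a fixed $N$. Hence
\begin{equation}\label{hk}
\sup_k\|h_k\|_\eps\,\rho^{k_1+\dots+k_n}<\infty\qquad\text{if }\rho\leq p^{-\eps}.
\end{equation}
So for every $\gamma\in\Hom(\Omega,K)$ the {\it period}
\[
I^{(\gamma)}(z)=\sum_k\gamma(\pr h_k)\,t^k
\]
converges on the residue polydisc. It is a solution of the KZ equations, because $\pr$ kills the exact elements.

We write $G_s=O(p^s)$ if, for every $\rho<1$, the numbers $p^s|G_s|_\rho$ are bounded.

\begin{thm}\label{thm gen}
For $s\geq s_0$, uniformly in $l$,
\begin{equation}\label{asym}
I^l_s(z)=I^{(\gamma^l_s)}(z)+O(p^s).
\end{equation}
The limit $\cL_a$ is the space of all periods $I^{(\gamma)}$, $\gamma\in\Hom(\Omega,K)$.
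\end{thm}

\begin{proof}
Let $c=\sum c_kt^k$ be a series over $W$ or $\hat B$ that is a quasi-constant in $t$ modulo $p^s$. Then $|c_k|\leq(k_1+\dots+k_n)\,p^{-s}$ for $k\neq0$. So, uniformly in $c$,
\begin{equation}\label{qc}
c=c(0)+O(p^s).
\end{equation}
We have
\[
\Phi_s(x,z)\,\mathsf w(x,z)=\Phi_s(x,a)\,\Big(\sum_kh_kt^k\Big)\prod_i\Big(\frac{\ell_i(x,z)}{\ell_i(x,a)}\Big)^{M_{i,s}+\mu_i}.
\]
The last product is $1+O(p^s)$ by \eqref{qc}. Hence $I^l_s=\sum_k\lambda^l_s(h_k)\,t^k+O(p^s)$. Now \eqref{approx} and \eqref{hk} give \eqref{asym}.

By \eqref{Ms}, \eqref{asym} and \eqref{qc}, every element of $\M_s$ differs from a period by $O(p^s)$, uniformly. The periods form a finite-dimensional space, which is closed in each norm $|\cdot|_\rho$. Since $s-\nu_s\to\infty$ in Definition \ref{def lim}, every element of $\cL_a$ is a period.

For the converse let $r=\dim\Omega$. Write $Z^{-k}\equiv\sum_{j<r}c_{k,j}Z^j$ modulo the characteristic polynomial of $\psi|_\Omega$ in the variable $Z$. Then $q^kc_{k,j}\to0$ as $k\to\infty$, and $\gamma^l_s=\sum_jc_{k,j}\,\gamma^l_{s+e(k+j)}$. By \eqref{asym},
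\begin{equation}\label{explicit}
I^{(\gamma^l_s)}=\lim_{k\to\infty}\ \sum_{j=0}^{r-1}c_{k,j}\,I^l_{s+e(k+j)} .
\end{equation}
Choose integers $\nu(k)$ with $p^{\nu(k)}c_{k,j}\in W$ and $ek-\nu(k)\to\infty$. The $k$-th sum in \eqref{explicit} lies in $p^{-\nu(k)-er}\M_{s+e(k+r)}$. So the limit belongs to $\cL_a$. By Lemma \ref{lem cycles}, these limits span all periods.
\end{proof}

\subsection{Zeta functions}
We return to system \eqref{KZ}. Here $m=1$ and $\mu_i=1/2$, so we can take $s_0=1$ and any $q=p^e$ with $a_i^q=a_i$. Let $\prod_{i=1}^{2g}(1-\alpha_iZ)$ be the numerator of the zeta function of the curve $y^2=\prod_i(x-a_i)$ over $\F_q$.

\begin{cor}\label{cor zeta}
For $1\leq l\leq g$ and $1\leq j\leq e$, as $k\to\infty$,
\[
I^l_{j+ek}(z)=\sum_\alpha\alpha^k\,Y^l_{j,\alpha}(z)+O(q^k),
\]
where $\alpha$ runs over the distinct $\alpha_i$ with $|\alpha_i|>|q|$. The $Y^l_{j,\alpha}$ are solutions of \eqref{KZ} that span $\cL_a\otimes\overline K$. Those with a fixed $\alpha$ span a space whose dimension is the multiplicity of $\alpha$.
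\end{cor}

\begin{proof}
The twisted cohomology is the odd part of the Monsky--Washnitzer cohomology of the curve without its branch points. This is the first crystalline cohomology of the complete curve, with $p$ inverted, see \cite{Ke}. On it $\psi=q\,\mathrm{Fr}^{-1}$, where $\mathrm{Fr}$ is the $q$-Frobenius. The operator $\mathrm{Fr}$ is semisimple, since it comes from the Frobenius endomorphism of the Jacobian. Its eigenvalues are the $\alpha_i$, and they are permuted by $\alpha\mapsto q/\alpha$. So $\psi|_\Omega$ is semisimple, and its eigenvalues are the $\alpha_i$ with $|\alpha_i|>|q|$.

By Lemma \ref{lem iota}, the forms $\omega_j$ span the cohomology. Hence the map $\gamma\mapsto I^{(\gamma)}$ is injective. By \eqref{explicit}, $\gamma^l_s=0$ unless $1\leq l\leq g$. Decompose each $\gamma^l_j$ into eigenvectors of $\psi$, and apply Lemma \ref{lem cycles} and Theorem \ref{thm gen}.
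\end{proof}

The remaining $\alpha_i$ are the numbers $q/\alpha$ with $|\alpha|=1$. So the polynomials $I^l_s$ determine the whole zeta function, whether or not the curve is ordinary.

If the curve is supersingular, we can enlarge $q$ so that all $\alpha_i$ equal the integer $q^{1/2}$. Then the sequences $q^{-k/2}I^l_{j+ek}$ themselves converge, and their limits span all $2g$ solutions. For $a=(1,-1,0)$ and $q=p\equiv3\pmod4$, the curve is $y^2=x^3-x$ and $\alpha=\pm\sqrt{-p}$. This gives the statement about \eqref{ex}.

\subsection{Further directions}
For system \eqref{KZ} the limit is now known at every point. For arbitrary KZ equations we have treated only the points whose coordinates are distinct modulo $p$. One may expect that elsewhere the limit is again given by the slopes less than $1$, in the cohomology of a semistable degeneration of the arrangement. We have not proved this.

\end{document}
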